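\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^{1}}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rv}{\rho^{\vee}}

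\title{Curves in the flag variety and the components of the nilpotent bicone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nilpotent bicone of a complex simple Lie algebra $\fg$ consists of the pairs which span a space of nilpotent elements. Charbonnel and Moreau proved that it is a complete intersection and that it is reducible in general. In this paper, we determine its irreducible components for every classical $\fg$, by studying the curve in the flag variety traced out by the Borel subalgebras containing the members of a pencil. The components correspond to the dominant coweights $\mu\le\rv$. For $\fsl(n,\C)$, they correspond to the score sequences of tournaments with $n$ players. The same method applies to nilpotent polynomial matrices of any degree, and it gives the components of the nilfibre of the Mishchenko-Fomenko system with regular nilpotent shift. For exceptional $\fg$ we obtain an upper bound, which is not attained in type $G_{2}$.
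\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a complex simple Lie algebra with $N$ positive roots. In \cite{CM}, Charbonnel and Moreau study the \emph{nilpotent bicone}
$$
\N_{1}=\{(x,y)\in\fg\times\fg:\ sx+ty \mbox{ is nilpotent for all } s,t\in\C\}.
$$
They prove that it is a complete intersection of dimension $3N$. It follows that the pairs lying in the nilradical of a common Borel subalgebra form an irreducible component, as conjectured by Kraft and Wallach \cite{KW}. Charbonnel and Moreau also show that there are other components in general, and they bound the number of components from below. The fibre of $\N_{1}$ over a regular nilpotent element $e$ is the nilfibre of the Mishchenko-Fomenko integrable system with shift $e$. Crooks and R\"oser \cite{CR} study the components of such nilfibres. Their recursive formula leaves undetermined the components which do not come from proper parabolic subalgebras. To our knowledge, the components of $\N_{1}$ have not been determined outside of small rank, even for $\fsl(n,\C)$.

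In this paper, we solve this problem for the classical Lie algebras. Our point of departure is the method used by Colarusso and Evens \cite{CE} for the strongly regular nilfibre of the Gelfand-Zeitlin system. They attach to each point of that nilfibre the unique Borel subalgebra containing it, and sort these subalgebras by discrete data, namely by orbits of symmetric subgroups on the flag variety $\B$. An argument with centralizers decides which data occur, and each datum that occurs gives one component. For a pencil of nilpotent elements, the Borel subalgebra moves along a rational curve in $\B$. The degree of this curve takes the place of the orbit, and centralizers again decide which degrees occur.

In more detail, fix $d\ge1$, and let $\N_{d}$ be the variety of $\fg$-valued binary forms $\phi$ of degree $d$ whose values are all nilpotent. For $d=1$, this is the bicone. For $\fsl(n,\C)$, it is the nilfibre of the system of polynomial matrices studied in \cite{Be2}. Suppose that $\phi(t)$ is regular for general $t\in\PP$. The Borel subalgebras containing these values define a morphism $\PP\to\B$. The points where $\phi$ fails to be regular, counted suitably, define a dominant coweight $\mu$, which we call the \emph{type} of $\phi$ (see Section \ref{s:types}). The degree of the curve is $d\rv-\mu$, where $\rv$ is half the sum of the positive coroots. Let $\N_{d,\mu}$ be the set of forms of type $\mu$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of simple coroots.

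\begin{thm}\label{thm:intro1}(Theorem \ref{thm:upper})
For any simple $\fg$, the irreducible components of $\N_{d}$ are the closures of the nonempty sets $\N_{d,\mu}$. These closures are distinct, and $\N_{d,\mu}$ is empty unless $\mu\le d\rv$.
\end{thm}

The real difficulty is to decide which types occur. The following is our main result.

\begin{thm}\label{thm:intro2}(Theorem \ref{thm:main})
Let $\fg$ be of type $A$, $B$, $C$ or $D$. Then the irreducible component decomposition of $\N_{d}$ is
$$
\N_{d}=\bigcup_{\mu}\overline{\N_{d,\mu}},
$$
where $\mu$ runs over all dominant coweights with $\mu\le d\rv$. In particular, the components of the nilpotent bicone correspond to the dominant weights of the irreducible representation of highest weight $\rv$ of the Langlands dual Lie algebra.
\end{thm}

For $\fsl(n,\C)$, the components of the bicone correspond to score sequences of tournaments (Corollary \ref{c:tournament}). For $n=2,\dots,8$, their number is $1,2,4,9,22,59,167$. We also determine the classical Lie algebras which contain a plane of regular nilpotent elements (Corollary \ref{c:planes}).

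\begin{rem}
Theorem \ref{thm:intro2} is false in type $G_{2}$, where $\N_{1,0}$ is empty although $0\le\rv$ (Example \ref{ex:G2}). For the exceptional Lie algebras, we prove only Theorem \ref{thm:intro1} and do not determine the set of types which occur.
\end{rem}

To prove these results, we view $\phi$ as a Higgs field on the trivial $G$-bundle over $\PP$. If the bundle is allowed to vary, the Higgs fields of a given type form an irreducible family. This description of the generically regular part of the global nilpotent cone is due to Beilinson and Drinfeld \cite[Section 2.10]{BD} for fields with values in the canonical bundle; see also \cite{Lau,Gi,Bo}. Theorem \ref{thm:intro1} is an adaptation of it. The new step is to show that the general member of the family has \emph{trivial} underlying bundle. In other words, the theta divisor contains none of the relevant components. For nodal spectral curves, statements of this kind go back to Beauville \cite{Be1} and Alexeev \cite{Al}, and Izosimov \cite{Iz} applies them to matrix polynomials. In our situation the spectral curve is nowhere reduced, and we argue differently. At a general point of the family, the splitting type of every naturally associated vector bundle is locally constant. Regluing by the centralizer of $\phi$ then shows that this centralizer lowers degrees by at most one. In the classical types, this is incompatible with a summand of positive degree.

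Section \ref{s:notation} fixes notation. In Section \ref{s:types}, we define types and prove Theorem \ref{thm:intro1}. Section \ref{s:general} contains the analysis of centralizers, which we use in Section \ref{s:classical} to prove Theorem \ref{thm:intro2}. In Section \ref{s:examples}, we give consequences and examples.

\section{Notation and standard results}\label{s:notation}

Let $G$ be a connected algebraic group with Lie algebra $\fg$, of rank $\ell$. Fix a maximal torus and a Borel subgroup $T\subset B$. Let $\fg=\bigoplus\fg_{k}$ be the grading by height, so that $\fb=\fg_{\ge0}$ and $\fn=[\fb,\fb]=\fg_{\ge1}$. Let $\langle\cdot,\cdot\rangle$ be the trace form of a nontrivial representation $V$ of $G$. It identifies $\fb^{*}$ with $\fg/\fn$ and $\fn^{*}$ with $\fg/\fb$.

Let $e\in\fg_{1}$ be a sum of nonzero root vectors, one for each simple root. We use the following results of Kostant \cite{Ko}. An element of $\fn$ is regular if and only if all its simple root components are nonzero. These elements form the $B$-orbit of $e$, and they lie in no other Borel subalgebra. The map $\ad e:\fg_{k}\to\fg_{k+1}$ is injective for $k<0$ and surjective for $k\ge0$.

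By \cite{Gr}, every $G$-bundle on $\PP$ reduces to $T$, and every vector bundle on $\PP$ is a sum of line bundles $\OO(a)$.

\begin{nota}
For a vector bundle $W$ on $\PP$, we let $F^{a}W$ be the sum of the summands of degree at least $a$. If $\E$ is a $B$-bundle and $W$ is a $B$-module, then $W_{\E}$ is the associated vector bundle. The \emph{degree} of $\E$ is the cocharacter $\nu$ of $T$ such that the line bundle attached to each character $\chi$ has degree $\chi(\nu)$. We suppress twists by $\OO(a)$ when we evaluate sections at a point.
\end{nota}

Every map $\OO(a)\to W$ has image in $F^{a}W$. A pairing $W\otimes W'\to\OO(c)$ vanishes on $F^{a}W\otimes F^{b}W'$ if $a+b>c$. If a family of vector bundles on $\PP$ over a smooth base has constant splitting type, then it is locally trivial over the base, because the sections of each twist extend by Grauert's theorem. In particular, its Kodaira-Spencer map is zero.

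Finally, let $P$ be a linear algebraic group and $\fm$ a $P$-module. The deformations of a pair consisting of a $P$-bundle $\E$ and a section $\phi$ of $\fm_{\E}(d)$ are governed by the complex
\begin{equation}\label{eq:complex}
\fp_{\E}\longrightarrow\fm_{\E}(d),\qquad \xi\mapsto\xi\cdot\phi,
\end{equation}
placed in degrees $0$ and $1$ (see \cite{BR}). If this map is generically surjective, then the second hypercohomology group is $H^{1}$ of a torsion sheaf, so it vanishes. The stack of pairs is then smooth at $(\E,\phi)$, of dimension $\chi(\fm_{\E}(d))-\chi(\fp_{\E})$.

\section{Nilpotent forms and curves in the flag variety}\label{s:types}

We regard $\phi\in\N_{d}$ as a section of $\fg\otimes\OO(d)$. We first show that it suffices to consider forms which are regular at a general point. For $d=1$ this is proved in \cite{CM}. The argument below is the usual dimension count for nilpotent Higgs fields (cf. \cite{Gi,CL}).

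\begin{prop}\label{p:dense}
The forms which are regular at a general point of $\PP$ are dense in $\N_{d}$.
\end{prop}

\begin{proof}
The degrees $d_{i}$ of the basic invariants of $\fg$ have sum $N+\ell$. The variety $\N_{d}$ is defined by $\sum(dd_{i}+1)$ equations in a space of dimension $(d+1)(2N+\ell)$. Hence each component has dimension at least $(d+2)N$.

Let $\mathbb O$ be a nilpotent orbit, with Dynkin grading $\fg=\bigoplus\fg(i)$. Put $\fp=\fg(\ge0)$ and $\fm=\fg(\ge2)$. Suppose that $\phi(t)\in\mathbb O$ for general $t$. The Jacobson-Morozov parabolics of these values give a reduction $\E$ of the trivial bundle to $P$, and $\phi$ is a section of $\fm_{\E}(d)$ for which (\ref{eq:complex}) is generically surjective. Since $\fg(0)_{\E}$ is self-dual, it has degree zero, and
$$
\chi(\fm_{\E}(d))-\chi(\fp_{\E})=d\dim\fm-\dim\fg(0)-\dim\fg(1)-\deg\fg(1)_{\E}.
$$
The map $\fg(-1)_{\E}\to\fg(1)_{\E}(d)$ induced by $\phi$ is generically bijective, so $-\deg\fg(1)_{\E}\le\frac d2\dim\fg(1)$. Now
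$$
\dim\mathbb O=2\dim\fm+\dim\fg(1)=\dim\fg-\dim\fg(0)-\dim\fg(1).
$$
Adding $\dim G$ for the choice of a trivialization, we see that the forms under consideration lie in countably many families of dimension at most $\frac{d+2}{2}\dim\mathbb O$. They can be dense in a component only if $\dim\mathbb O=2N$.
\end{proof}

Let $\mu$ be a dominant coweight such that $\nu=\mu-d\rv$ is a cocharacter of $T$. Let $\cS_{\mu}$ be the stack of pairs $(\E,\phi)$, where $\E$ is a $B$-bundle of degree $\nu$ and $\phi$ is a section of $\fn_{\E}(d)$ which is regular at a general point. For each simple root $\alpha$, the $\alpha$-component of $\phi$ is a nonzero section of $\OO(\alpha(\nu)+d)=\OO(\alpha(\mu))$. Thus $\alpha(\mu)$ is the number of zeros of this component.

\begin{prop}\label{p:irreducible}
The stack $\cS_{\mu}$ is nonempty, smooth and irreducible, of dimension $dN-\ell$.
\end{prop}

\begin{proof}
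Since $[\fb,e]=\fn$, the stack is smooth of dimension $\chi(\fn_{\E}(d))-\chi(\fb_{\E})=dN-\ell$. For $k\ge1$, let $B_{k}\subset B$ be the connected subgroup with Lie algebra $\fg_{\ge k}$. Define $\cS^{(k)}$ in the same way as $\cS_{\mu}$, using the group $B/B_{k}$ and the module $\fn/\fg_{>k}$. Then $\cS^{(k)}=\cS_{\mu}$ for large $k$. The stack $\cS^{(1)}$ is the quotient by $T$ of
$$
\prod_{\alpha\ \mathrm{simple}}\left(H^{0}(\OO(\alpha(\mu)))\setminus\{0\}\right),
$$
so it is nonempty and irreducible.

The lifts of a point of $\cS^{(k)}$ to $\cS^{(k+1)}$ are governed by the complex $(\fg_{k})_{\E}\to(\fg_{k+1})_{\E}(d)$, whose differential is the bracket with the height one part of $\phi$. The obstruction lies in its second hypercohomology, which vanishes because the differential is generically surjective. The first hypercohomology acts transitively on the isomorphism classes of lifts. Hence $\cS^{(k+1)}\to\cS^{(k)}$ is smooth and surjective with irreducible fibres, and the result follows by induction.
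\end{proof}

Now let $\phi\in\N_{d}$ be regular at a general point. The Borel subalgebras containing its regular values define a rational map $\PP\to\B$, which extends to a morphism. This morphism is a reduction $\E$ of the trivial $G$-bundle to $B$, and $\phi$ is a section of $\fn_{\E}(d)$. If $\E$ has degree $\nu$, we define the \emph{type} of $\phi$ to be $\mu=\nu+d\rv$. It is dominant, since the simple root components of $\phi$ are nonzero.

\begin{thm}\label{thm:upper}
The irreducible components of $\N_{d}$ are the closures of the nonempty sets $\N_{d,\mu}$. They are distinct and have dimension $(d+2)N$. The set $\N_{d,\mu}$ is nonempty if and only if the $G$-bundle induced by $\E$ is trivial for some $(\E,\phi)\in\cS_{\mu}$, and in that case $\mu\le d\rv$.
\end{thm}

\begin{proof}
The locus in $\cS_{\mu}$ where the $G$-bundle is trivial is open. Adding a trivialization gives a $G$-torsor $X_{\mu}$ over this locus. By Proposition \ref{p:irreducible}, $X_{\mu}$ is empty or irreducible of dimension $dN-\ell+\dim G=(d+2)N$. The map $X_{\mu}\to\N_{d}$ has image $\N_{d,\mu}$, and it is injective because $\phi$ determines its Borel subalgebras.

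If $X_{\mu}$ is nonempty, then $\nu$ lies in the coroot lattice, since the $G$-bundle is topologically trivial. For each dominant character $\chi$, the highest weight line of weight $\chi$ gives a subbundle of a trivial bundle, so $\chi(\nu)\le0$. Hence $\mu\le d\rv$. We thus have finitely many disjoint, irreducible, constructible sets $\N_{d,\mu}$ of the same dimension. Their union is dense by Proposition \ref{p:dense}, and the theorem follows.
\end{proof}

\section{Centralizers at a general point}\label{s:general}

For $(\E,\phi)\in\cS_{\mu}$, define
$$
\T=\{(\xi,y)\in(\fg/\fb)_{\E}\oplus\fg_{\E}(d):\ y\equiv[\xi,\phi]\ \mbox{ modulo }\fn_{\E}(d)\}.
$$
This is the kernel of a surjection onto $(\fg/\fn)_{\E}(d)$, so it is a vector bundle, also in families. It is a twisted form of the pullback of the tangent bundle of $T^{*}\B$. We define a pairing $\omega:\T\otimes\T\to\OO(d)$ by
$$
\omega((\xi,y),(\xi',y'))=\langle\xi,y'\rangle-\langle\xi',y\rangle-\langle\phi,[\xi,\xi']\rangle,
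$$
using local lifts of $\xi$ and $\xi'$ to $\fg_{\E}$. Changing $\xi$ by $\beta\in\fb_{\E}$ changes this by $\langle\beta,y'-[\xi',\phi]\rangle=0$, so $\omega$ is well defined. At a point $t$ where $\phi(t)$ is regular, $(\xi,y)\mapsto y$ identifies the fibre of $\T$ with $[\fg,\phi(t)]$, and
\begin{equation}\label{eq:omega}
\omega(y,[\xi',\phi(t)])=-\langle\xi',y\rangle .
\end{equation}

Fix a finite list of $B$-modules which includes $V$. Choose a smooth irreducible variety $S$ with a smooth morphism to $\cS_{\mu}$. After shrinking $S$, we may assume that $\T$ and the bundles $W_{\E}$, for $W$ in the list, have constant splitting type on $S$. We call the points $(\E,\phi)$ coming from $S$ \emph{general}. At a general point, every first order deformation of $(\E,\phi)$ comes from a tangent vector to $S$. It therefore induces the trivial deformation of each of these bundles. For the rest of this section, $(\E,\phi)$ is general.

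By a \emph{centralizing section} we mean a section $z$ of some twist of $\fb_{\E}$ such that $[z,\phi]=0$. It acts on each $W_{\E}$, and it acts on $\T$ by $\ad z$ in both coordinates.

\begin{lem}\label{l:shift}
Let $\mathcal W$ be $\T$ or one of the bundles $W_{\E}$. At every point of $\PP$, a centralizing section $z$ maps $F^{a}\mathcal W$ into $F^{a-1}\mathcal W$ for all $a$.
\end{lem}

\begin{proof}
Let $t$ be a local coordinate vanishing at $t_{0}$, and trivialize the twist near $t_{0}$. Reglue $\E$ on a punctured neighbourhood of $t_{0}$ by $1+\epsilon z/t$, where $\epsilon^{2}=0$. This preserves $\phi$, so it defines a first order deformation of $(\E,\phi)$. The class of the induced deformation of $\mathcal W$ in $H^{1}(\End\mathcal W)$ is represented by the principal part $z(t_{0})/t$, and this class is zero.

Consider a matrix entry $\OO(a)\to\OO(a')$ with $a'\le a-2$. A nonzero principal part of order one has nonzero class in $H^{1}(\OO(a'-a))$, because the Serre dual space $H^{0}(\OO(a-a'-2))$ has no base points. Hence this entry of $z(t_{0})$ vanishes.
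\end{proof}

\begin{lem}\label{l:lift}
Let $W$ be in the list, and let $\psi$ be a section of $\End(W_{\E})(-2)$. Define a section $\psi^{\flat}$ of $(\fg/\fn)_{\E}(-2)$ by $\langle\psi^{\flat},\beta\rangle=\operatorname{Tr}_{W}(\psi\beta)$ for $\beta\in\fb_{\E}$. Then $\psi^{\flat}=[\xi,\phi]$ for some section $\xi$ of $(\fg/\fb)_{\E}(-d-2)$.
\end{lem}

\begin{proof}
By (\ref{eq:complex}), the classes in $H^{1}(\fb_{\E})$ which come from deformations of $(\E,\phi)$ form the kernel of
$$
\ad\phi:H^{1}(\fb_{\E})\to H^{1}(\fn_{\E}(d)).
$$
This kernel maps to zero in $H^{1}(\End W_{\E})$. By Serre duality, $\psi^{\flat}$ is a linear functional on $H^{1}(\fb_{\E})$ which factors through $H^{1}(\End W_{\E})$. Hence it lies in the image of the transpose of $\ad\phi$. Up to sign, this transpose is the map $\xi\mapsto[\xi,\phi]$ in the statement.
\end{proof}

\begin{prop}\label{p:cubic}
Let $\psi$ be a section of $\fg_{\E}(-2)$, and let $t$ be a point where $\phi(t)$ is regular. Then $\psi(t)\in[\fg,\phi(t)]$. Further, if $z_{1},\dots,z_{j}$ are centralizing sections with $j\le3$, and $\xi'\in\fg$ satisfies
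$$
[\xi',\phi(t)]=\ad z_{1}(t)\cdots\ad z_{j}(t)\,\psi(t),
$$
then $\langle\xi',\psi(t)\rangle=0$.
\end{prop}

\begin{proof}
By Lemma \ref{l:lift} for $W=V$, the section $\psi$ lifts to a section $(\xi,\psi)$ of $\T(-d-2)$. This gives the first assertion, and it shows that $\psi(t)\in F^{d+2}\T$. By Lemma \ref{l:shift}, the element $\ad z_{1}(t)\cdots\ad z_{j}(t)\psi(t)$ lies in $F^{d-1}\T$. Since $(d+2)+(d-1)>d$, the two elements are orthogonal for $\omega$. Now apply Equation (\ref{eq:omega}).
\end{proof}

\section{Components for the classical Lie algebras}\label{s:classical}

In this section, $G$ is $SL(V)$, $Sp(V)$ or $SO(V)$, with $\dim V\ge5$ in the last case. Our list of $B$-modules consists of the finitely many subquotients of the $B$-module $V$. We fix a dominant $\mu\le d\rv$ and a general point $(\E,\phi)$ of $\cS_{\mu}$, and we put $E=V_{\E}$. By Theorem \ref{thm:upper}, our task is to prove the following result.

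\begin{prop}\label{p:trivial}
The vector bundle $E$ is trivial.
\end{prop}

Since $\deg E=0$, it suffices to show that $E$ has no line subbundle of positive degree. If $V'\subset V$ is $B$-stable, then the sum of its weights is dominant. As $\nu\le0$, we obtain
\begin{equation}\label{eq:semistable}
\deg V'_{\E}\le0 .
\end{equation}
The powers $\phi^{k}$ are centralizing sections for all $k\ge1$ if $G=SL(V)$, and for all odd $k$ in the other cases. When we work at a general point $t\in\PP$, we trivialize $\E$ at $t$ so that $\phi(t)=e$.

\subsection{The special linear case}

\begin{proof}[Proof of Proposition \ref{p:trivial} for $SL(V)$]
Suppose that $L\subset E$ is a line subbundle of positive degree. Let $W$ be the smallest subbundle of the form $V'_{\E}$ containing $L$. At a general point, a nonzero vector $u\in L$ lies in $F^{1}W$, and the vectors $e^{k}u$ span $W$. By Lemma \ref{l:shift}, they all lie in $F^{0}W$. Thus $W=F^{0}W$ and $F^{1}W\ne0$, so $\deg W>0$. This contradicts (\ref{eq:semistable}).
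\end{proof}

\subsection{Isotropic subbundles of positive degree}

From now on, $V$ carries a symplectic or orthogonal form $(\cdot,\cdot)$. We identify $\fg$ with $S^{2}V$ or $\Lambda^{2}V$ respectively.

\begin{nota}
Choose a Jordan chain $v_{-m},v_{-m+1},\dots,v_{m}$ for $e$, with $ev_{c}=v_{c+1}$ and $ev_{m}=0$. The indices are half-integers in the symplectic case and integers in the orthogonal case. We arrange that $(v_{c},v_{c'})=0$ unless $c+c'=0$, and that $(v_{c},v_{-c})=(-1)^{c}$ in the orthogonal case. The chain is a basis of $V$ except in type $D$. There we add a vector $v_{*}$, orthogonal to the chain, with $ev_{*}=0$ and $(v_{*},v_{*})=-1$, and we put $v_{\pm}=v_{0}\pm v_{*}$. The $v_{c}$ are weight vectors for $T$, with $v_{\pm}$ taking the place of $v_{0}$ in type $D$.

We grade $V$ by giving $v_{c}$ degree $c$ and $v_{*}$ degree $0$. This induces the grading of $\fg$ by height. The \emph{level} of a nonzero vector is the degree of its lowest homogeneous component. The level of a line subbundle of $E$ is its level at a general point.
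\end{nota}

If $u$ has level $c<0$, then
\begin{equation}\label{eq:level}
(u,e^{-2c}u)\ne0 .
\end{equation}
If $u$ is isotropic of level $c\ge0$, then the vectors $e^{k}u$ span a $B$-stable isotropic subspace. This subspace is $V_{\ge c}$ if $c>0$. The case $c=0$ arises only in type $D$, and then the subspace is $\C v_{\pm}+V_{>0}$.

\begin{lem}\label{l:plane}
Let $G=SO(V)$, and let $\psi$ be a section of $\fg_{\E}(-2)$. Suppose that at a general point $t$, the element $\psi(t)$ spans $\Lambda^{2}\Pi$ for an isotropic plane $\Pi$. Then $\Pi$ has a basis of levels $p<q$ with $p+q>0$.
\end{lem}

\begin{proof}
The associated graded of $\Pi$ is an isotropic plane. It has a homogeneous basis $u,v$ of degrees $p\le q$, and $p<q$ because the form is nondegenerate in degree $0$. We may assume that the lowest component of $\psi(t)$ is $x=u\wedge v$.

Suppose that $k=-p-q\ge0$. Then we can take $u=v_{p}$, and $v=v_{q}$ if $q\ne0$, while $v=v_{\pm}$ if $q=0$. In all cases $(v,e^{k}u)=\pm1$. Isotropy shows that $k\ne0$. If $k$ were odd, then $e^{k}$ would be an element of $\fg$ which commutes with $e$ and satisfies $\langle e^{k},\psi(t)\rangle=\langle e^{k},x\rangle\ne0$. This is impossible, since $\psi(t)\in[\fg,e]$ by Proposition \ref{p:cubic}. Hence $k$ is even and $k\ge2$.

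Put $\sigma=e\otimes1$ and $\tau=1\otimes e$. For odd $a$, the operator $\ad e^{a}$ acts on $\Lambda^{2}V$ as $\sigma^{a}+\tau^{a}$. Let $Z$ be a product of at most three such polynomials, of total degree $2k+1$, and write
$$
R=\frac{Z}{\sigma+\tau}=\sum_{h=0}^{2k}R_{h}\sigma^{h}\tau^{2k-h}.
$$
This polynomial is symmetric, so $\xi'=-R\psi(t)$ lies in $\fg$, and $[\xi',e]=Z\psi(t)$. Proposition \ref{p:cubic} gives $\langle R\psi(t),\psi(t)\rangle=0$. Since $R$ raises height by $2k$, this says that $\langle Rx,x\rangle=0$. Up to a nonzero factor, $\langle Rx,x\rangle$ equals
$$
\sum_{h}R_{h}\left[(u,e^{h}u)(v,e^{2k-h}v)-(u,e^{2k-h}v)(v,e^{h}u)\right]
=\begin{cases}-R_{k}&\mbox{if } q\ge0,\\ R_{-2p}-R_{k}&\mbox{if } q<0.\end{cases}
$$

If $q\ge0$, take $Z=\sigma^{2k+1}+\tau^{2k+1}$. Then $R_{k}=1$, a contradiction. If $q<0$, then $p\le q-2$, so $k\ge4$ and $k+2\le-2p\le2k-2$. Take $Z=(\sigma^{k-1}+\tau^{k-1})^{2}(\sigma^{3}+\tau^{3})$, so that
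$$
R=(\sigma^{k-1}+\tau^{k-1})^{2}(\sigma^{2}-\sigma\tau+\tau^{2}).
$$
Then $R_{k}=-2$, while $R_{-2p}$ is $0$ or $1$. This is again a contradiction.
\end{proof}

\begin{prop}\label{p:exists}
If $E$ is not trivial, then it has a line subbundle of positive degree whose level is nonnegative.
\end{prop}

\begin{proof}
In the symplectic case, take any line subbundle of positive degree. At a general point, let $u$ be a nonzero vector in it, and suppose that its level $c$ is negative. Then $-2c$ is odd, so $e^{-2c}u\in F^{0}E$ by Lemma \ref{l:shift}. Since $F^{1}E$ is orthogonal to $F^{0}E$, this contradicts (\ref{eq:level}).

Now let $G=SO(V)$. For $p<0$, consider the orthogonal bundle $E_{p}=(V_{\ge p}/V_{>-p})_{\E}$. We claim that at a general point,
\begin{equation}\label{eq:claim}
F^{2}E_{p}\mbox{ contains no vector of level }p .
\end{equation}
Indeed, for such a vector $u$, both $eu$ and $e^{-2p-1}u$ lie in $F^{1}E_{p}$ by Lemma \ref{l:shift}. They are therefore orthogonal, which contradicts (\ref{eq:level}).

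By (\ref{eq:claim}), any line subbundle of $E$ of degree at least $2$ has nonnegative level. So we may assume that all summands of $E$ have degree $0$ or $\pm1$. As $\nu$ lies in the coroot lattice, so does the cocharacter which defines the $G$-bundle. Hence the number of summands $\OO(1)$ is even, and $E$ contains a subbundle $\Pi\cong\OO(1)^{2}$, which is necessarily isotropic. The inclusion $\Lambda^{2}\Pi\subset\fg_{\E}$ is a section of $\fg_{\E}(-2)$. By Lemma \ref{l:plane}, the levels $p<q$ of $\Pi$ at a general point satisfy $p+q>0$.

If $p\ge0$, any subbundle $\OO(1)\subset\Pi$ has the required property. If $p<0$, then $q>-p$, so the map $\Pi\to E_{p}$ has rank one. Its image is a line bundle quotient of $\OO(1)^{2}$ which contains vectors of level $p$. By (\ref{eq:claim}), it has degree $1$. The kernel is then a copy of $\OO(1)$ of level $q>0$.
\end{proof}

\subsection{The symplectic and orthogonal cases}

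\begin{proof}[Proof of Proposition \ref{p:trivial} for $Sp(V)$ and $SO(V)$]
Suppose that $E$ is not trivial. By Proposition \ref{p:exists}, there is a nonzero section $u$ of $E(-1)$ of level $a\ge0$, and $u$ is isotropic. At a general point, the vectors $e^{k}u$ span the fibre of an isotropic subbundle $W=V'_{\E}$. By Lemma \ref{l:shift}, the odd powers of $e$ map $u$ into $F^{0}W$, and the even powers map it into $F^{-1}W$. Hence $W=F^{-1}W$, and so
\begin{equation}\label{eq:slope}
\mbox{every quotient bundle of $W$ of rank $r$ has degree at least $-r$.}
\end{equation}
Since $F^{1}W\ne0$, it follows from (\ref{eq:semistable}) that there is a surjection $\alpha:W\to\OO(-1)$. It vanishes on $F^{0}W$. Let $b$ be the largest index such that $\alpha$ is nonzero on $V'\cap V_{\ge b}$ at a general point, and put $k=b-a$. Then $\alpha(e^{k}u)\ne0$, so $k$ is even and $k\ge2$.

We apply Lemma \ref{l:lift} to the section $\psi=u\otimes\alpha$ of $\End(W)(-2)$. The functional $\beta\mapsto\alpha(\beta u)$ vanishes on $\fg_{>k}$, and on $\fg_{k}$ it depends only on the lowest component of $u$. Thus the lowest component of $\psi^{\flat}$ has height $-k$. At a general point it is a nonzero multiple of
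$$
x=v_{a}\otimes v_{-b}\pm v_{-b}\otimes v_{a}\in\fg,
$$
with $v_{\pm}$ in place of $v_{a}$ if $a=0$. Let $\xi$ be the section given by Lemma \ref{l:lift}. Since $\ad e$ is injective in negative heights, the lowest component of $\xi$ has height $-k-1$. This component is a section $\eta$ of $(\fg_{-k-1})_{\E}(-d-2)$. At a general point, $\eta$ is a nonzero multiple of the unique solution of $[e,\eta]=x$.

For $c\ne0$, let $\delta_{c}$ be the degree of the line bundle attached to $v_{c}$, and put $\delta_{0}=0$. Then $\delta_{-c}=-\delta_{c}$. In type $D$, let $\pm\delta$ be the degrees attached to $v_{\pm}$. Every root line bundle in which $\eta$ has a nonzero component has degree at least $d+2\ge3$.

\smallskip
\noindent\emph{Case $a>0$.} The solution of $[e,\eta]=x$ is
\begin{equation}\label{eq:eta}
\sum_{c=-b}^{a-1}(-1)^{a-1-c}\,v_{c}\otimes v_{-k-1-c}.
\end{equation}
Indeed, since $k$ is even, this tensor is symmetric in the symplectic case and antisymmetric in the orthogonal case, and its image under $e$ telescopes to $x$. It follows that $\delta_{c}+\delta_{-k-1-c}\ge3$ for $-b\le c\le a-1$. In type $D$, a term containing $v_{0}=\frac12(v_{+}+v_{-})$ gives two inequalities, and we take their average. Adding these $a+b=k+2a$ inequalities, we find that
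$$
-2(\delta_{a}+\dots+\delta_{b})\ge3(k+2a)\ge3(k+1).
$$
But $\delta_{a}+\dots+\delta_{b}$ is the degree of the quotient $(V'/V_{>b})_{\E}$, which has rank $k+1$. This contradicts (\ref{eq:slope}).

\smallskip
\noindent\emph{Case $a=0$.} Here $G$ has type $D$, and we may assume that $V'=\C v_{+}+V_{>0}$. Then $x=v_{0}\wedge v_{-k}+v_{*}\wedge v_{-k}$. The equation $[e,\eta]=x$ forces $k<m$, and its solution is the sum of (\ref{eq:eta}), with $a=0$, and $v_{*}\wedge v_{-k-1}$. As before, the first summand gives $-2(\delta_{1}+\dots+\delta_{k})\ge3k$. The second has a nonzero component along $v_{-}\wedge v_{-k-1}$, so $-\delta-\delta_{k+1}\ge3$. Hence the quotient $(V'/V_{>k+1})_{\E}$, of rank $k+2$, has degree
$$
\delta+\delta_{1}+\dots+\delta_{k+1}\le-\tfrac32(k+2).
$$
This also contradicts (\ref{eq:slope}).
\end{proof}

\begin{thm}\label{thm:main}
If $\fg$ is classical, then $\mu\mapsto\overline{\N_{d,\mu}}$ is a bijection from the set of dominant coweights $\mu\le d\rv$ onto the set of irreducible components of $\N_{d}$.
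\end{thm}

\begin{proof}
Let $\mu\le d\rv$ be dominant. By Proposition \ref{p:trivial}, $V_{\E}$ is trivial at a general point of $\cS_{\mu}$. The $G$-bundle is given by a cocharacter of $T$, and $V$ is faithful, so the $G$-bundle is trivial. The result now follows from Theorem \ref{thm:upper}.
\end{proof}

\section{Consequences and examples}\label{s:examples}

We now take $d=1$. The \emph{score sequence} of a tournament is the list of the numbers of wins of its players, in nonincreasing order.

\begin{cor}\label{c:tournament}
The components of the nilpotent bicone of $\fsl(n,\C)$ correspond bijectively to the score sequences $(s_{1},\dots,s_{n})$ of tournaments with $n$ players. For a general pencil $\phi$ in a component,
$$
s_{j}=n-j+\deg(\ker\phi^{j}/\ker\phi^{j-1}).
$$
\end{cor}

\begin{proof}
The degrees in the formula are the coordinates of $\nu$. The conditions that $\mu$ be dominant and that $\mu\le\rv$ say that $s_{1}\ge\dots\ge s_{n}$ and that $s_{1}+\dots+s_{j}\le(n-1)+\dots+(n-j)$, with equality for $j=n$. By Landau's theorem \cite{La}, these conditions characterize score sequences.
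\end{proof}

\begin{exam}
For $\fsl(3,\C)$ there are two components. The sequence $(2,1,0)$ gives the pairs which are simultaneously strictly triangular. The component with sequence $(1,1,1)$ contains the pencil
$$
\left[\begin{array}{ccc}0&s&0\\ t&0&s\\ 0&-t&0\end{array}\right].
$$
The bicones of $\fsp(4,\C)$, $\fsp(6,\C)$ and $\fso(7,\C)$ have $2$, $6$ and $8$ components respectively.
\end{exam}

\begin{exam}
The elements studied in \cite{CE} also give pencils. Let $x\in\fsl(n+1,\C)$ be regular nilpotent with nilpotent upper left $n\times n$ corner. Write $x=x'+x''$, where $x'$ is block diagonal with blocks of sizes $n$ and $1$, and $x''$ is the off-diagonal part. The characteristic polynomial of $x'+tx''$ is affine in $t^{2}$, so $(x',x'')\in\N_{1}$. By \cite[Theorem 1.4]{CE}, the Borel subalgebra containing $x$ lies in a closed orbit of the block diagonal subgroup. It therefore contains $x'$ and $x''$. The curve in $\B$ is constant, and the type is $\rv$.
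\end{exam}

The nilfibre of the Mishchenko-Fomenko system with shift $e$ is the variety $\N(e)$ of all $x\in\fg$ such that $x+te$ is nilpotent for every $t\in\C$.

\begin{cor}
If $\fg$ is classical, the irreducible components of $\N(e)$ correspond bijectively to the dominant coweights $\mu\le\rv$.
\end{cor}

\begin{proof}
Each component of $\N_{1}$ is stable under change of basis in the pencil. By Proposition \ref{p:dense}, it therefore meets the open set where the first entry is regular. For $G$ adjoint, this open set is $G\times_{Z_{G}(e)}\N(e)$, and $Z_{G}(e)$ is connected. Hence $\N(e)$ and $\N_{1}$ have the same set of components.
\end{proof}

For $\fsl(n,\C)$, the next result should be compared with the work of Causa, Re and Teodorescu \cite{CRT} on spaces of nilpotent matrices of constant rank.

\begin{cor}\label{c:planes}
A classical simple Lie algebra contains a plane whose nonzero elements are all regular nilpotent if and only if it is isomorphic to $\fsl(n,\C)$ with $n$ odd, or to $\fso(n,\C)$ with $n\equiv-1,0,1,2\pmod 8$. In these cases, the variety of such planes is irreducible of dimension $3N-4$.
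\end{cor}

\begin{proof}
The bases of such planes are exactly the pencils of type $0$. By Theorem \ref{thm:main}, these exist if and only if $\rv$ lies in the coroot lattice, and this gives the stated list. They then form an irreducible variety of dimension $3N$, on which $GL(2,\C)$ acts freely.
\end{proof}

\begin{exam}\label{ex:G2}
Let $G$ be of type $G_{2}$, with short simple root $\alpha$ and highest root $\theta$. Then $0\le\rv$, but $\N_{1,0}$ is empty. To see this, let $(\E,\phi)\in\cS_{0}$. As $\phi$ is everywhere regular, this pair is locally isomorphic to the $T$-bundle of degree $-\rv$ with the section $e$. The centralizer of $e$ is the vector group $\exp(\C e+\fg_{\theta})$, so $(\E,\phi)$ is obtained from the latter pair by regluing with a class in $H^{1}(\OO(-1)\oplus\OO(-5))$.

Since $H^{1}(\OO(-1))=0$, the bundle $\E$ reduces to $T\exp(\fg_{\theta})$. This group stabilizes the root space $\fg_{-\alpha}$, because $\theta-\alpha$ is not a root. Thus $\fg_{\E}$ has a line subbundle of degree $\alpha(\rv)=1$, and the $G$-bundle is not trivial.
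\end{exam}

\begin{thebibliography}{CRT}

\bibitem[Al]{Al} V. Alexeev, \emph{Compactified Jacobians and Torelli map}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 1241--1265.

\bibitem[Be1]{Be1} A. Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. \textbf{41} (1977), 149--196.

\bibitem[Be2]{Be2} A. Beauville, \emph{Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables}, Acta Math. \textbf{164} (1990), 211--235.

\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[BR]{BR} I. Biswas and S. Ramanan, \emph{An infinitesimal study of the moduli of Hitchin pairs}, J. London Math. Soc. (2) \textbf{49} (1994), 219--231.

\bibitem[Bo]{Bo} T. Bozec, \emph{Irreducible components of the global nilpotent cone}, Int. Math. Res. Not. IMRN (2022).

\bibitem[CRT]{CRT} A. Causa, R. Re and T. Teodorescu, \emph{Some remarks on linear spaces of nilpotent matrices}, Matematiche (Catania) \textbf{53} (1998), suppl., 23--32.

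\bibitem[CM]{CM} J.-Y. Charbonnel and A. Moreau, \emph{Nilpotent bicone and characteristic submodule of a reductive Lie algebra}, Transform. Groups \textbf{14} (2009), 319--360.

\bibitem[CL]{CL} P.-H. Chaudouard and G. Laumon, \emph{Un th\'eor\`eme du support pour la fibration de Hitchin}, Ann. Inst. Fourier \textbf{66} (2016), 711--727.

\bibitem[CE]{CE} M. Colarusso and S. Evens, \emph{$K$-orbits on the flag variety and strongly regular nilpotent matrices}, arXiv:1105.1726.

\bibitem[CR]{CR} P. Crooks and M. R\"oser, \emph{On the fibres of Mishchenko-Fomenko systems}, Doc. Math. \textbf{25} (2020), 1195--1239.

\bibitem[Gi]{Gi} V. Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. \textbf{109} (2001), 511--519.

\bibitem[Gr]{Gr} A. Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. \textbf{79} (1957), 121--138.

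\bibitem[Iz]{Iz} A. Izosimov, \emph{Matrix polynomials, generalized Jacobians, and graphical zonotopes}, preprint, 2015.

\bibitem[Ko]{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[KW]{KW} H. Kraft and N. Wallach, \emph{On the nullcone of representations of reductive groups}, Pacific J. Math. \textbf{224} (2006), 119--139.

\bibitem[La]{La} H. G. Landau, \emph{On dominance relations and the structure of animal societies. III}, Bull. Math. Biophys. \textbf{15} (1953), 143--148.

\bibitem[Lau]{Lau} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. \textbf{57} (1988), 647--671.

\end{thebibliography}

\end{document}
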